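\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand\CP{\mathcal P}
\newcommand\CN{\mathcal N}

\begin{document}

\title{CMB Fluctuations and the Number of Light Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the fluctuations of the cosmic microwave background produced
by $N$ light scalar fields that are classically at rest. We include all
orders in the gravitational backreaction $GNH^2$, at leading order in
$1/N$ and $m^2/H^2$. The known result, a blue spectrum with power
proportional to $N$, is the first term of this expansion. The full
spectrum turns red above a critical value of $GNH^2$, and the de Sitter
space supported by the vacuum fluctuations alone lies above this value.
We show that its decay ends inflation and leaves a curvature perturbation
with $n_s<1$ for every distribution of the masses. No inflaton is added.
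For equal masses we find the spectrum in closed form. About $10^{11}$
fields of mass $2\times10^{13}$\,GeV give the observed amplitude with
$n_s\simeq0.964$. The tensor-to-scalar ratio is then about $0.02$ if the
$R^2$ coupling runs to zero near the Planck scale.
\end{abstract}

\maketitle

\paragraph*{Introduction.---}

The anisotropy of the cosmic microwave background (CMB) records quantum
fluctuations at energies far beyond the reach of experiment. Every field
lighter than the Hubble scale $H$ of inflation fluctuates and gravitates,
so the CMB can depend on how many such fields there are.

Habara, Kawai, Ninomiya and Sekino (HKNS) proposed that these fields are
themselves the origin of the anisotropy~\cite{HKNS,HKNS2}. They took $N$
free fields $\phi_A$ with masses $m_A$ and $\langle\phi_A\rangle=0$ in a
fixed de Sitter space. Their gravitational potential and its
dimensionless power spectrum are
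\begin{equation}
\Phi=-\pi G\sum_A\beta_A\phi_A^2,\qquad
\CP_\Phi=\frac{G^2H^4}{4\pi^2}\sum_A\beta_A
\Big(\frac{k}{aH}\Big)^{2\beta_A},
\label{HKNS}
\end{equation}
where $\beta_A=2m_A^2/3H^2$. Matching the observed amplitude required
$N\gtrsim10^{14}$.

Three difficulties remained. The spectrum is blue, which is now
excluded~\cite{data}. The preferred parameters have $GNH^2\gg1$ and, as
HKNS noted, do not satisfy the Friedmann equation. Finally, inflation
does not end unless an inflaton is added.

In this Letter we show that all three are removed when the backreaction
of the same free fields is summed to all orders. We first derive the
corrected Friedmann equation and the formula that replaces (\ref{HKNS}).
We then compute the response of the fields on the Hubble time scale,
which controls the approximation and fixes the tensor spectrum. Finally
we follow the universe to the end of inflation, find the conserved
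curvature perturbation, and compare it with the data.

Several earlier works are close to ours. The possibility that these
fields supply the vacuum energy was raised in~\cite{HKNS2}.
Self-consistent de Sitter solutions were classified in~\cite{GRS}, which
asked whether the one with larger $H$ is unstable and flows to the one
with smaller $H$. We find that it does in our limit. Stability was found
for a single field in~\cite{stable}, where the backreaction is weak.
In anomaly-driven inflation~\cite{Star,HHR} the fields are conformal and
the instability comes from the $R^2$ term, whereas ours comes from
super-horizon modes. Fluctuations acting as an effective inflaton
appeared in~\cite{Boyanovsky} for a symmetry-breaking potential.
At small $GNH^2$ our evolution reduces to N-flation~\cite{Nflation}.

The closest results concern stochastic inflation with many
fields~\cite{many,TT}. For $O(N)$-symmetric models, Takahashi and
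Tokeshi~\cite{TT} showed that the noise can balance the classical force,
and obtained the spectrum as a series in the noise, using the classical
Friedmann equation. We allow arbitrary masses and keep the quantum term
in the Friedmann equation. This term is of the same order as the effect
of the noise, and it reverses the sign of the first $N$-dependent
correction to $n_s$.

\paragraph*{Quantization in quasi-de Sitter background.---}

With signature $(-+++)$ and $M^2=1/8\pi G$, the action is
\begin{equation}
S=\int d^4x\sqrt{-g}\Big\{\frac{M^2}{2}R-V+\alpha R^2+\tilde\alpha C^2
-\frac12\sum_{A=1}^N\big[(\nabla\phi_A)^2+m_A^2\phi_A^2\big]\Big\}.
\end{equation}
Here $V$ is a constant and $C$ is the Weyl tensor. The terms quadratic in
curvature are required by renormalization. We write
$ds^2=a^2(-d\tau^2+d\vec x^{\,2})$ and $n=\ln a$. A dot denotes $d/dn$,
and a bar denotes the average over $A$. We define
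\begin{equation}
q=\frac{H^2}{4\pi^2},\qquad s=\frac{Nq}{4M^2}=\frac{GNH^2}{2\pi}.
\end{equation}

We take $N\to\infty$ at fixed $s$, $\alpha/N$ and $\tilde\alpha/N$.
Graviton loops then drop out. The background is sourced by
$\langle T_{\mu\nu}\rangle$, and metric fluctuations obey the linearized
equations, including the response of $\langle T_{\mu\nu}\rangle$, driven
by the fluctuations of $T_{\mu\nu}$~\cite{largeN}. We then keep the
leading order in $\beta_A\sim\beta\ll1$, holding $\beta n$ and the mass
ratios fixed. We never expand in $s$.

A mode of $\phi_A$ leaves the horizon with power $q$ and afterwards obeys
$\dot\phi_A=-\beta_A\phi_A/2$. The variance
$x_A=\langle\phi_A^2\rangle$ therefore satisfies~\cite{variance}
\begin{equation}
\dot x_A=q-\beta_Ax_A .
\label{x}
\end{equation}
It is of order $q/\beta$. The renormalized sub-horizon modes add only
$O(q)$.

The fluctuations $\delta x_A=\phi_A^2-x_A$ are independent for different
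$A$. In terms of the mode functions $\varphi_p$, their two-point function
is $2\int d^3p\,(2\pi)^{-3}|\varphi_p|^2|\varphi_{|\vec k-\vec p|}|^2$.
The regions $p\ll k$ and $|\vec k-\vec p|\ll k$ each give
$2x_A|\varphi_k|^2$, and the rest is smaller by a factor $\beta$.
Shortly after $k$ leaves the horizon, we thus have
\begin{equation}
\CP_{\delta x_A}=4qx_A .
\label{Px}
\end{equation}

\paragraph*{Einstein equations.---}

On any background, the renormalized trace for one field is~\cite{DF}
\begin{equation}
\langle T\rangle=-\Big(m^2+\frac12\Box\Big)\langle\phi^2\rangle
+\frac1{4\pi^2}\Big[\frac{R^2}{288}
+\frac{R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}
-R_{\mu\nu}R^{\mu\nu}}{720}\Big],
\end{equation}
up to multiples of $m^4$, $m^2R$ and $\Box R$, which are absorbed in $V$,
$M$ and $\alpha$. For slow evolution the square bracket is $29H^4/60$ and
$\Box=-3H^2d/dn$. Using (\ref{x}), we get
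$\langle T\rangle=-2m^2x+119H^4/240\pi^2$.

We insert this in the trace equation
$M^2R-12\alpha\Box R=4V-\sum\langle T\rangle$, where $\Box R$ is of
higher order in $\beta$. The result is
\begin{equation}
3M^2H^2(1+bs)=V+\frac12\sum_Am_A^2x_A,\qquad b=\frac{119}{180}.
\label{F}
\end{equation}
As a check, the energy density per field is $61H^4/960\pi^2$ when
$x=q/\beta$, and $-119H^4/960\pi^2$ when $m=0$. These are the known
values~\cite{BD}. Varying (\ref{F}) gives
\begin{equation}
\delta\ln H^2=\frac{\sum_A\beta_A\,\delta x_A}{4M^2(1+2bs)}.
\label{dH}
\end{equation}

Equations (\ref{x}) and (\ref{F}) hold separately in each super-horizon
region. Their de Sitter solutions have $x_A=q/\beta_A$ and
\begin{equation}
V=3M^2H^2(1-u),\qquad u\equiv(1-b)s=\frac{61}{180}\,s .
\label{dS}
\end{equation}
For slowly varying super-horizon perturbations of these solutions,
$\delta R/R=-2\Phi$. Hence (\ref{dH}) and (\ref{x}) give
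\begin{equation}
\Phi=-\frac{\pi G}{1+2bs}\sum_A\beta_A\,\delta x_A,\qquad
\delta\dot x_A=-\beta_A\delta x_A+\frac KN\sum_B\beta_B\,\delta x_B,
\label{lin}
\end{equation}
where $K=2s/(1+2bs)$. The last term is a feedback. An excess of
$\phi^2$ raises $H$, which both strengthens the fluctuations and slows
their decay.

To solve (\ref{lin}), set $v_A=\sqrt{\beta_A}$ and
$y_A=v_A\delta x_A/2q$. By (\ref{Px}) the $y_A$ start with unit power,
and
\begin{equation}
\dot y=\Big[-{\rm diag}(\beta_A)+\frac KNvv^{T}\Big]y,\qquad
\Phi=-\frac K{2N}\,v\cdot y .
\end{equation}
The matrix is symmetric. Its eigenvectors that are not orthogonal to $v$
have components $v_A/(\beta_A+\gamma_j)$, and their eigenvalues
$\gamma_j$ are the roots of
\begin{equation}
\frac KN\sum_A\frac{\beta_A}{\beta_A+\gamma}=1 .
\label{sec}
\end{equation}
Normalizing the eigenvectors and using (\ref{sec}), we obtain
\begin{equation}
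\CP_\Phi(k)=\frac14\sum_j
\Big[\sum_A\frac{\beta_A}{(\beta_A+\gamma_j)^2}\Big]^{-1}
\Big(\frac k{aH}\Big)^{-2\gamma_j}.
\label{PPhi}
\end{equation}

This is the all-order form of (\ref{HKNS}). For $s\ll1$, a level with
$N_j$ fields has $\gamma_j\simeq-\beta_j(1-2sN_j/N)$, and (\ref{HKNS})
is recovered. For any $s$, the weights in (\ref{PPhi}) add up to
\begin{equation}
\frac{K^2\bar\beta}{4N}
=\frac{G^2H^4}{4\pi^2}\frac{N\bar\beta}{(1+2bs)^2}
<\Big(\frac{90}{119}\Big)^2\frac{\bar\beta}{N}.
\label{sat}
\end{equation}

The left side of (\ref{sec}) decreases from $K$ to zero as $\gamma$ runs
from $0$ to $\infty$. All roots are therefore negative for $K<1$, and the
spectrum is blue. For $K>1$ there is exactly one positive root
$\gamma_0$. The background is then unstable, and the spectrum at long
wavelengths is red. The transition occurs at $u=1/2$, that is, at
\begin{equation}
GNH^2=\frac{180\pi}{61},
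\end{equation}
whatever the masses are.

\paragraph*{Fast modes and tensor fluctuations.---}

Since $s$ is not small, we must also examine perturbations that vary on
the Hubble time scale. For these the masses can be neglected. The
self-energy due to a massless field is known in position
space~\cite{PW}. Here we need its eigenvalues, which we compute directly.

By de Sitter invariance it suffices to take homogeneous perturbations
proportional to $a^\gamma$, on which
$-\Box/H^2=\lambda\equiv\gamma(\gamma+3)$. We set $H=1$ in intermediate
steps, so that $\varphi_p=(1+ip\tau)e^{-ip\tau}/\sqrt{2p^3}$.
Let $O$ be a bilinear operator in which $a_{\vec p}\,a_{-\vec p}$ has
coefficient $\mathcal A(\tau)$. A term $\sqrt{-g}JO$ in the Lagrangian
induces
\begin{equation}
\delta\langle O(\tau)\rangle=-4\int_{-\infty}^\tau
\frac{d\tau'}{\tau'^4}J(\tau')\int\frac{d^3p}{(2\pi)^3}\,
{\rm Im}\big[\mathcal A(\tau)\mathcal A^*(\tau')\big].
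\label{Kubo}
\end{equation}
The perturbation $\delta g_{\mu\nu}=2\sigma g_{\mu\nu}$ has $J=\sigma$,
$O=T=-(\nabla\phi)^2$ and
$\mathcal A=\tau^2(2p^2\tau^2-2ip\tau-1)e^{-2ip\tau}/2p$.
The traceless perturbation $\delta g_{ij}=a^2h_{ij}$ has $J=h_{ij}/2$,
$O_{ij}=\tau^2\partial_i\phi\,\partial_j\phi$ and
$\mathcal A_{ij}=\tau^2p_ip_j\varphi_p^2$. The angular average of
$p_ip_jp_kp_lh_{kl}$ is $2p^4h_{ij}/15$.

With $\Delta=\tau-\tau'$, $w=\tau\tau'$ and $z=w/\Delta^2$, the two
momentum integrals are
\begin{align}
\int_0^\infty\! dp\,e^{-2ip\Delta}
(1+2i\Delta p-2\Delta^2p^2+4iw\Delta p^3+4w^2p^4)
&=\frac{3(1-z+2z^2)}{2i\Delta},\nonumber\\
\int_0^\infty\! dp\,e^{-2ip\Delta}(1+i\Delta p+wp^2)^2
&=\frac{5-5z+3z^2}{4i\Delta}.
\end{align}
In the variable $t=\tau/\tau'$ we have $z=t/(1-t)^2$, and (\ref{Kubo})
becomes
\begin{equation}
\delta\langle T\rangle=\frac{3(I_0-I_1+2I_2)}{4\pi^2}\,\sigma,\qquad
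\delta\langle O_{ij}\rangle=\frac{5I_0-5I_1+3I_2}{120\pi^2}\,h_{ij},
\end{equation}
where, with a regulator $\epsilon$,
\begin{equation}
I_j=\int_0^1\frac{dt\,t^{\gamma+1}}{1-t}\,z^{j-\epsilon}
=\frac{\Gamma(2\epsilon-2j)\,\Gamma(\gamma+2+j-\epsilon)}
{\Gamma(\gamma+2-j+\epsilon)}.
\end{equation}
Let $\psi$ be the digamma function. As $\epsilon\to0$, the integrals
$I_0,I_1,I_2$ equal $-\psi(\gamma+2)$ times $1$, $(\lambda+2)/2$ and
$\lambda(\lambda+2)/24$, up to polynomials in $\lambda$. Thus
\begin{equation}
\delta\langle T\rangle
=-\frac{\lambda(\lambda-4)}{16\pi^2}\psi(\gamma+2)\,\sigma,\qquad
\delta\langle O_{ij}\rangle
=-\frac{\lambda(\lambda-18)}{960\pi^2}\psi(\gamma+2)\,h_{ij},
\label{resp}
\end{equation}
up to local terms.

The local terms are differential operators in $n$ of order at most four,
with constant coefficients. They derive from an action, so they are
symmetric in the measure $a^3dn$ and invariant under
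$\gamma\to-3-\gamma$. They are therefore quadratic polynomials in
$\lambda$. Covariance constrains them further. The scalar mode with
$\gamma=1$ is a shift of $\tau$, so the scalar equation is proportional
to $\delta R=6(\lambda-4)\sigma$. Its value at $\gamma=0$ follows from
(\ref{F}) with $m_A=0$. A constant $h_{ij}$ is also a change of
coordinates, so the tensor equation,
$M^2\lambda h_{ij}=2N\delta\langle O_{ij}\rangle+\text{local terms}$,
is proportional to $\lambda$. The two equations become $F_S\,\delta R=0$
and $F_T\,\lambda h_{ij}=0$, with
\begin{align}
F_S(\gamma)&=M^2(1+2bs)
+\frac{sM^2}{6}\,\lambda\,[\ell_S-\psi(\gamma+2)],\\
F_T(\gamma)&=M_T^2+\frac{sM^2}{30}
\Big\{(\lambda-18)[\psi(\gamma+2)-\psi(2)]+\ell_T\lambda\Big\}.
\end{align}
The constants $\ell_S$ and $\ell_T$ parametrize the renormalized $R^2$
and $C^2$ couplings at the scale $H$.

One more identity fixes $M_T$. In each sector the full linearized
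equation is $F$ times the linearized tensor $G_{\mu\nu}+3g_{\mu\nu}$.
In the scalar sector this holds because no other conserved tensor can be
built linearly from $\sigma$. For a traceless quadratic form $Q(\vec x)$
we have
\begin{equation}
\nabla_\mu\nabla_\nu(aQ)=a\,\partial_\mu\partial_\nu Q-aQ\,g_{\mu\nu}.
\end{equation}
The left side is a pure coordinate change. The first term on the right is
a homogeneous tensor mode with $\gamma=-1$, whose linearized Einstein
tensor is nonzero. The second is a scalar mode with $\gamma=1$; the
factor $Q$ does not alter its eigenvalue, because $Q$ is harmonic.
The integrals above converge at $t=0$ for $\gamma>-2$, so both modes are
allowed. It follows that $F_T(-1)=F_S(1)$, or
\begin{equation}
\frac{M_T^2}{M^2}=1+s\Big[\frac23\big(\ell_S-\psi(3)\big)
+\frac{\ell_T}{15}+\frac{59}{90}\Big].
\label{MT}
\end{equation}
As a check on (\ref{resp}), a change of renormalization scale shifts
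$\psi(\gamma+2)$ by a constant, and this changes $F_T(-1)$ and $F_S(1)$
by the same amount.

We can now look for growing modes. For $\gamma=\xi+i\eta\neq0$ with
$\xi\ge0$,
\begin{equation}
{\rm Re}\,\frac{F_S}{M^2\gamma}=\frac{(1+2bs)\xi}{|\gamma|^2}
+\frac s6\big[(\xi+3)(\ell_S-{\rm Re}\,\psi)+\eta\,{\rm Im}\,\psi\big].
\end{equation}
Since $\eta\,{\rm Im}\,\psi(\gamma+2)\ge0$, this is positive whenever
${\rm Re}\,\psi(\gamma+2)<\ell_S$. So $F_S$ has no zero with $\xi\ge0$
below $|\gamma|\sim e^{\ell_S}$, where the $R^2$ coupling runs to zero.
For $\ell_T=O(1)$, the function $F_T$ stays close to $M_T^2$ until
$|\gamma|^2\ln|\gamma|\sim30M_T^2/sM^2\gtrsim20\ell_S$. We work in the
window
\begin{equation}
1\ll\ell_S\ll1/\beta,
\end{equation}
whose upper end keeps $\alpha\Box R$ negligible in (\ref{F}). Every
growing fast mode then has frequency well above $H$. These are the
runaway solutions that large-$N$ gravity has even in flat space. As is
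standard, we regard them as beyond the cutoff and discard
them~\cite{FW}.

This also justifies using the free-field initial condition (\ref{Px}).
Modes crossing the horizon give stress fluctuations of order
$\sqrt N H^4$, and hence metric fluctuations of order $N^{-1/2}$. Their
effect on $H$ decays at a rate independent of $\beta$. They shift
$\ln a$ by $O(N^{-1/2})$ and $\sum_Ax_A$ by $O(q\sqrt N)$. The terms we
keep are of order $(N\beta)^{-1/2}$ and $q\sqrt{N/\beta}$ respectively,
so they dominate as $\beta\to0$.

The resummed tensor propagator is $1/\lambda F_T$, as for conformal
matter~\cite{HHR}. Only its pole at $\gamma=0$ survives at late times,
and the residue is that of Einstein gravity with $M\to M_T$. The tensor
power is therefore
\begin{equation}
\CP_t=\frac{2H^2}{\pi^2M_T^2}=\frac{8q}{M_T^2}.
\label{Pt}
\end{equation}
In contrast to the lowest-order picture of~\cite{HKNS}, the fields change
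it substantially once $s\sim1$.

\paragraph*{KK modes.---}

HKNS identified the fields with Kaluza-Klein (KK) modes of a torus of
side $L\gg H^{-1}$. Their values $N\gtrsim10^{14}$ and
$\sqrt G H\sim10^{-4}$ give $s\gtrsim10^5$. As far as four-dimensional
field theory applies, (\ref{sat}) shows that (\ref{HKNS}) then
overestimates the initial power by a factor $10^{10}$ or more.

There is also a known obstruction~\cite{Higuchi}. A KK graviton in de
Sitter space is unitary only if $m^2\ge2H^2$, which requires
$L\le\sqrt2\pi/H$. We therefore take the light fields to be
four-dimensional species, with an arbitrary distribution of masses.

\paragraph*{End of inflation.---}

We now set $V=0$. Equation (\ref{dS}) has the solution $u=1$, a de Sitter
space supported by vacuum fluctuations alone. It has $K=360/299>1$ and is
unstable. All components $\delta x_A\propto1/(\beta_A+\gamma_0)$ of the
growing mode have the same sign. We follow the regions in which this sign
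is negative, since in the others $H$ increases.

Differentiating (\ref{x}) and using (\ref{dH}), we find
\begin{equation}
\ddot x_A=-\beta_A\dot x_A
+\frac{q+\beta_Ax_A}{4M^2(1+2bs)}\sum_B\beta_B\dot x_B .
\end{equation}
This linear system for $\dot x_A$ has positive off-diagonal coefficients,
so it preserves $\dot x_A<0$. All the $x_A$ decrease monotonically, and
so do $H$ and $u$.\footnote{The same argument applies for small $V>0$,
where (\ref{dS}) has two solutions, on either side of $u=1/2$. The
trajectory leaving the upper one is monotone and bounded, so it converges
to the lower one. This is the flow asked for in~\cite{GRS}.}
For $X=\sum_Ax_A$, equations (\ref{x}) and (\ref{F}) give
\begin{equation}
\dot X=4M^2s-4M^2(1+bs)=-4M^2(1-u).
\label{X}
\end{equation}
Thus $X$ falls to $O(M^2)$ in a finite number of e-folds. There
$H\sim m_A$, the fields begin to oscillate, and inflation ends.
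Throughout, $\langle\phi_A\rangle=0$.

\paragraph*{CMB fluctuations.---}

The potential $\Phi$ changes when inflation ends. The conserved quantity
is the curvature perturbation $\zeta$, and $\delta T/T=-\zeta/5$ at large
angles. It equals the perturbation of the number $\CN(x)$ of remaining
e-folds~\cite{deltaN}. With $c_A=4M^2\partial\CN/\partial x_A$, equation
(\ref{Px}) gives
\begin{equation}
\CP_\zeta=\frac{q}{4M^4}\sum_Ax_Ac_A^2,
\label{Pz}
\end{equation}
evaluated at horizon exit.

We assume that the fields decay promptly into radiation after inflation.
We may then stop counting on a surface $X=X_e$ with
$M^2\ll X_e\ll M^2/\beta$. There $u\ll1$, so by (\ref{X}) the later
expansion is $X_e/4M^2$ at leading order, independent of the individual
$x_A$. On this surface $c_A=1/(1-u)$ for all $A$.

By definition, $\sum_Bc_B(q-\beta_Bx_B)=-4M^2$. Differentiating with
respect to $x_A$, we get
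\begin{equation}
\dot c_A=\beta_Ac_A-\frac{\partial\ln H^2}{\partial x_A}
\sum_Bc_B(q+\beta_Bx_B).
\end{equation}
The sum equals $4M^2+2Nq\bar c$, so (\ref{dH}) gives
\begin{equation}
\dot c_A=-\beta_A(Y-c_A),\qquad Y=\frac{1+2s\bar c}{1+2bs}.
\label{c}
\end{equation}
Equations (\ref{x}), (\ref{F}), (\ref{Pz}) and (\ref{c}) determine the
spectrum for any masses.

Let us show that $c_A<Y$ at all times. On the final surface,
$Y-c_A=uc_A/(1+2bs)>0$. Now run time backwards. As long as the inequality
holds, every $c_A$ grows, so $\bar c>1>b$. Then $Y$ is an increasing
function of both $\bar c$ and $s$, and it grows strictly because $s$
does. At the first time when some $c_A$ reached $Y$, this $c_A$ would be
stationary, and $Y-c_A$ would be strictly increasing. That is impossible
for a quantity reaching zero from above.

It follows that $c_A>1$ and $\dot c_A<0$. In (\ref{Pz}), each of $q$,
$x_A$ and $c_A$ decreases with the time of horizon exit, so the tilt is
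negative. Also $d(\sum_Ax_Ac_A)/dn<-4M^2$, which gives
$\sum_Ax_Ac_A^2>\sum_Ax_Ac_A>4M^2\CN$. Using (\ref{Pt}), we conclude that
for every distribution of masses
\begin{equation}
n_s<1,\qquad r\equiv\frac{\CP_t}{\CP_\zeta}<\frac8\CN\frac{M^2}{M_T^2}.
\label{general}
\end{equation}

For equal masses the equations can be integrated. Let
\begin{equation}
\kappa=\frac b{1-b}=\frac{119}{61},\qquad
\beta_0=\beta u=\frac{Nm^2}{24\pi^2(1+\kappa)M^2}.
\end{equation}
Equation (\ref{F}) reads $X=4M^2u(1+\kappa u)/\beta_0$, and (\ref{X})
becomes $(1+2\kappa u)\dot u=-\beta_0(1-u)$. Since $\CN$ depends only on
$X$, we have $c_A=1/(1-u)$ at all times. In terms of the value of $u$ at
horizon exit,
\begin{align}
\beta_0\CN&=-(1+2\kappa)\ln(1-u)-2\kappa u,\label{Ne}\\
\CP_\zeta&=\frac{4(1+\kappa)}{N\beta_0}\,
\frac{u^2(1+\kappa u)}{(1-u)^2},\label{amp}\\
1-n_s&=\frac{\beta_0}{1+2\kappa u}
\Big[\frac2u+\frac{\kappa(1-u)}{1+\kappa u}\Big],\label{ns}\\
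r&=\frac{8\beta_0(1-u)^2}{u(1+\kappa u)}\,\frac{M^2}{M_T^2}.\label{r}
\end{align}

As $u\to1$, (\ref{ns}) gives $1-n_s=2\beta_0/(1+2\kappa)=2\gamma_0$, in
agreement with (\ref{PPhi}). For small $u$,
\begin{equation}
(1-n_s)\,\CN=2+(1-2b)s+O(s^2)=2-\frac{29}{90}\,s+O(s^2).
\end{equation}
The first term is the N-flation value. With the classical Friedmann
equation, $b=0$, the correction would be $+s$.

\paragraph*{Fixing parameters from the data.---}

We use $\CP_\zeta=2.1\times10^{-9}$~\cite{Planck} and the CMB
constraints~\cite{data}
\begin{equation}
n_s=0.9682\pm0.0032,\qquad r<0.034,
\end{equation}
and take $\CN=55$. For each $u$, (\ref{Ne}) fixes $\beta_0$ and
(\ref{amp}) fixes $N$. Table~\ref{tab} lists the results. In all four
cases $m\simeq7\times10^{-6}M\simeq1.7\times10^{13}$\,GeV, and
$\beta\simeq0.02$--$0.04$ at horizon exit.

\begin{table}[htb]
\centering
\begin{tabular}{cccccc}
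\hline
$u$&$N/10^{11}$&$10^5H/M$&$n_s$&$rM_T^2/M^2$&$r$\\
\hline
0.1&0.36&3.6&0.965&0.124&0.042\\
0.2&0.86&3.3&0.964&0.105&0.021\\
0.3&1.6&3.0&0.964&0.087&0.012\\
0.4&2.6&2.7&0.962&0.069&0.008\\
\hline
\end{tabular}
\caption{Values of (\ref{Ne})--(\ref{r}) for $\CN=55$. Only the last
column depends on the curvature-squared couplings, which are taken to be
$\ell_S=10$ and $\ell_T=0$.}
\label{tab}
\end{table}

The choice $\ell_S=10$ means that the $R^2$ coupling runs to zero at
$e^{10}H\sim M$. (That a positive $R^2$ term lowers $r$ in quadratic
inflation is known classically~\cite{R2}; here the loops of the $N$
fields generate it.) The discarded zeros of $F_T$ then lie at frequencies
of order $10H$.

For $N\sim10^{11}$, the index $n_s$ is about $1.2\sigma$ below the CMB
value, and $r$ satisfies the bound. Agreement within $2\sigma$ requires
$N\lesssim3\times10^{11}$. Adding DESI data raises the measured $n_s$ to
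about $0.973$~\cite{data}, which would disfavor the model at about
$3\sigma$, as it does $R^2$ inflation.

The quantum terms are large at these parameters. At $u=0.3$, modes
crossing the horizon replace 56\% of the variance lost by decay, and
$bs=0.59$. The value of $H$ also turns the unitarity bound into
$L\lesssim1.5\times10^5M^{-1}$.

\paragraph*{Non-gaussianities.---}

For equal masses, the power (\ref{amp}) of a short mode depends on the
long modes of the $N$ fields only through the local value of $X$ at its
horizon exit. It is therefore a function of $\CN$ alone. A long mode
$\zeta_L$ shifts $\CN$ by $\zeta_L$, so that
$\delta\ln\CP_\zeta=(1-n_s)\zeta_L$. In the squeezed limit this gives
\begin{equation}
f_{\rm NL}=\frac5{12}(1-n_s)\simeq0.015 .
\end{equation}
The single-field relation~\cite{Maldacena} thus holds, although $\zeta$
is quadratic in the fields. We have not computed other configurations.

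\paragraph*{Conclusions.---}

We have summed the gravitational backreaction of many light fields at
rest to all orders in $GNH^2$. The lowest-order spectrum (\ref{HKNS}) is
replaced by (\ref{PPhi}). With no cosmological constant and no added
inflaton, the fields support inflation, end it, and leave a red spectrum
for any distribution of masses. For equal masses and $N\sim10^{11}$ the
result is compatible with present CMB data.

The derivation holds at leading order in $1/N$ and $\beta$. It assumes
prompt reheating and the usual exclusion of high-frequency runaway
solutions. At the fitted parameters the cutoff is only about an order of
magnitude above $H$, so operators of higher dimension in a complete
theory could shift the numbers. Whether string theory can supply
$10^{11}$ such fields remains open.

\end{document}
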